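\documentclass[prb,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Complete Classification of the Topological Phases of Random Coaxial
Cable Networks with Chiral Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the topological phases of an arbitrary finite chiral network
of coaxial cables, at any strength of disorder. The phases correspond one to
one with the classes of complete matchings which are related by flipping
loops of $4k+2$ cables. Every regular phase boundary deforms into the
transition of a single Su-Schrieffer-Heeger loop. The existing
classification, with one sign for each irreducible factor of the
determinant, turns out to be incomplete: a network with a single factor can
have exponentially many phases. We obtain exact counts for ladders, graphene
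tubes and graphene tori. We also give a necessary and sufficient condition
for perfect transmission across a cut, and show that the phase can be
identified with at most one two-port measurement per cable.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The Su-Schrieffer-Heeger (SSH) chain\cite{ssh} has two topological phases,
which remain distinct when the hopping amplitudes are made
random.\cite{mondragon} Whittaker, McCarthy and Duan\cite{wmd} observed the
transition between them in loops of coaxial cable. For a loop of $N$ cables,
with $N$ a multiple of four, the phase is given by the sign of
\begin{align}
M=2\ln\frac{Z_1Z_3\cdots Z_{N-1}}{Z_2Z_4\cdots Z_N}\;,
\end{align}
where the $Z_i$ are the impedances. The gap closes at $M=0$, and the zero
energy transmission of the opened loop, $\sech(M/2)$, is then perfect. Those
authors anticipated similar behaviour in more complicated networks, while
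noting that the transmission signature can fail.

The most general classification of such networks which we know of is due to
McCarthy and Whittaker.\cite{mw} They regard two structures as having the
same phase if the hopping amplitudes can be deformed from one to the other
without closing the gap or breaking a connection. The determinant of the
hopping matrix splits into irreducible factors, belonging to parts of the
network called sections, and the sign of each factor is an invariant. If $K$
factors can change sign, they conclude that there are $2^K$ phases. This is
also the starting point of their later work on the phase boundaries
themselves.\cite{sequential} However, the count requires that structures
with the same signs can always be deformed into each other.

That is a question about the connected regions in which a polynomial in
positive variables is non-zero. Bounds on the number of regions are known
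under various conditions on the exponents and
coefficients.\cite{feliu,telek} In the dimer model on a torus, the zeros of
the determinant are understood in detail as two field parameters are
varied.\cite{kos} Here we need the exact answer for any network, with all
the amplitudes varying independently.

In this work we find that answer, using the same definition of a phase as
Ref.~\onlinecite{mw}. We show that $2^K$ is only a lower bound, which can be
too small by an exponential factor. The first additional phase appears in a
network of ten cables, and can be reached with the two cable types used in
Ref.~\onlinecite{wmd}. We also determine which phases share a boundary, and
extend the hyperbolic secant law to all networks. The results are
analytical; we report no new measurements.

\section{CHIRAL CABLE NETWORKS}

Consider lossless cables with a common transit time $\tau$, and let
$y_e=1/Z_e$ be the admittance of cable $e$. The resonances are given by a
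tight binding Hamiltonian with energy
$\varepsilon=\cos\omega\tau$.\cite{wmd} We take $n$ black and $n$ white
sites, with every cable joining sites of opposite colour. Cables in parallel
are counted as one. Let $Q$ be the $n\times n$ matrix whose element $Q_{bw}$
is the admittance between black site $b$ and white site $w$. The
off-diagonal block of the Hamiltonian is $Q$ with its rows and columns
multiplied by positive factors. The gap at $\varepsilon=0$ is therefore
closed, and the structure is marginal, exactly when
\begin{align}
D(y)=\det Q=\sum_m \sgn(m)\prod_{e\in m}y_e
\label{eq:det}
\end{align}
vanishes. The sum is over the complete matchings, or simply matchings, which
are the sets of cables meeting every site once. Each defines a permutation,
with sign $\sgn(m)$. We assume that a matching exists, as otherwise the gap
never opens. A \emph{phase} is a path component of the set where all $y_e>0$
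and $D\neq0$.

Deleting the cables which occur in no matching leaves connected pieces,
which are the sections. Up to a sign, $D$ is the product of their
determinants, each of which is an irreducible polynomial.\cite{mw}

Two matchings differ on a set of disjoint loops, around which the cables
belong alternately to one and to the other. A \emph{flip} exchanges the
occupied and empty cables on one such alternating loop, which may be of any
size. A flip on $N$ cables multiplies the permutation by a cycle of length
$N/2$. It thus preserves the sign for $N=6,10,\ldots$ and reverses it for
$N=4,8,\ldots$, the rule familiar for Kekul\'e structures.\cite{dewar} We
say that two matchings are in the same \emph{class} if they are connected by
a sequence of sign-preserving flips.

\section{PHASES AND PHASE BOUNDARIES}
\label{sec:phases}

The determinant is linear in each admittance, so for any cable we can write
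\begin{align}
D=A_e+y_eB_e\;,
\label{eq:AB}
\end{align}
with $A_e$ and $B_e$ independent of $y_e$. Also, $D$ is the sum of $y_eB_e$
over the cables at any one site. This gives a way of reducing a gapped
structure to a matching. At the first black site, keep one cable with
$B_eD>0$ and remove the others. Repeat this at each black site in turn,
using the determinant of the structure which remains. The $n$ surviving
cables form a matching.

Our main result, proved in Appendix \ref{app:proof}, has two parts.

(i) \emph{The class of this matching does not depend on the choices made.
Two gapped structures are in the same phase if and only if they give the
same class, and every class occurs.}

(ii) \emph{Two phases meet at a regular boundary point, where $D=0$ and
$\nabla D\neq0$, if and only if their classes contain matchings which differ
by one sign-reversing flip. Any such boundary point can be deformed, keeping
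$D=0$ and allowing admittances to fall to zero, into one SSH loop with $M=0$
together with isolated cables.}

The phases and their adjacency are thus fixed by the graph alone. Since each
flip lies within a section, the number of phases is the product of the
numbers for the sections. A section which is a simple loop has two
matchings, and these are in different classes when $N$ is a multiple of
four. This recovers the result of Ref.~\onlinecite{wmd}, and confirms the
count of sixteen phases for the zigzag ribbon measured in
Ref.~\onlinecite{mw}. In general, however, matchings of equal sign may differ
on two sign-reversing loops, with no sign-preserving route between them.
Each of the following networks is a single section, to which the sign of $D$
would assign at most two phases.

The simplest example is an open ladder with $n$ rungs. Here $Q$ is
tridiagonal, with the rungs on the diagonal, and a matching is a product of
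$j$ disjoint transpositions of neighbours. Moving a transposition one step
past an occupied rung is a flip on six cables, so all matchings with the
same $j$ are in one class. Different values of $j$ belong to different
phases. Indeed, $Q$ has the same eigenvalues as the symmetric matrix obtained
by replacing its off-diagonal elements with $(Q_{i,i+1}Q_{i+1,i})^{1/2}$.
The number of negative eigenvalues therefore cannot change while $D\ne0$,
and for a matching it equals $j$. The number of phases is
\begin{align}
P_{\rm ladder}=\lfloor n/2\rfloor+1\;.
\end{align}

For $n=4$, with rung admittance $1$ and rail admittance $c$, the eigenvalues
of $Q$ are $1\pm1.618c$ and $1\pm0.618c$. Rungs of $50\Omega$ with rails of
$93\Omega$ give $j=0$, identical cables give $j=1$, and rungs of $93\Omega$
with rails of $50\Omega$ give $j=2$. The first and last structures both have
$D>0$, yet every path between them closes the gap. No cable network with
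fewer sites behaves in this way, because distinct permutations of at most
three objects with equal sign differ by a single cycle.

The number of phases can be exponentially large. Take a necklace of $R\ge2$
squares, in which square $r$ joins both black sites $b_r^1,b_r^2$ to both
white sites $w_r^1,w_r^2$, and links join $w_r^i$ to $b_{r+1}^i$ cyclically.
A matching uses the same number $\ell=0,1$ or $2$ of links from each square
to the next. Those with $\ell=1$ are specified by their links. Changing one
link is a flip on six cables, so they all lie in one class. Let $m_1$ be the
one using the links with $i=1$.

There are $2^R$ matchings with $\ell=0$. If $s$ of the squares contain the
cable $b^1_rw^2_r$, the matching differs from $m_1$ on a single loop of
$2R+2s$ cables. The matching with $\ell=2$ differs from $m_1$ on a single
loop of $2R$ cables. Hence every matching with the sign of $m_1$ is in its
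class. Those with the opposite sign are the $2^{R-1}$ with $\ell=0$ and
$R+s$ even, together with the $\ell=2$ matching if $R$ is even. A flip
between two matchings with $\ell\neq1$ involves $4$ or $4R$ cables, so each
of these is a class by itself, and
\begin{align}
P_{\rm necklace}=
\begin{cases}
2^{R-1}+1, & R \text{ odd},\\
2^{R-1}+2, & R \text{ even}.
\end{cases}
\label{eq:necklace}
\end{align}
The network has $4R$ sites, with three cables at each. For $R=2$ it is the
cube, which has four phases.

Graphene networks are treated in Appendix \ref{app:graphene}. For a tube
which forms one section, with end openings whose perimeters are multiples of
four, the phases are labelled by an integer flux. In particular, an armchair
tube made of $R$ rings has
\begin{align}
P_{\rm tube}=R+1\;,
\label{eq:tube}
\end{align}
the case $R=1$ being the SSH loop. For a torus of $L\times L$ unit cells,
with $L\geq2$,
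\begin{align}
P_{\rm torus}=
\begin{cases}
\dfrac{L^2+7}{8}, & L \text{ odd},\\[2mm]
3\cdot2^{L-1}-2+\dfrac{(L-2)(L-4)}{8}, & L \text{ even}.
\end{cases}
\label{eq:torus}
\end{align}
For $L=2,3,4,5,6$ this gives $4,2,22,4,95$ phases.

The growth is never faster than exponential. If we choose one matching from
each class, any two differ on some sign-reversing loop, so the quotient of
their permutations has a cycle of even length. Lindzey\cite{lindzey} has
shown that a family of permutations of $n$ objects with this property has at
most $2^{n-1}$ members. By (i), no cable network with $2n$ sites has more
than $2^{n-1}$ phases.

\section{TRANSMISSION AND MEASUREMENT OF THE PHASE}

Suppose that cable $e$, joining $b$ to $w$, is unplugged from $w$. Port 1 of
a network analyser is attached to $w$ and port 2 to the free end, the two
having equal impedance. In Appendix \ref{app:scattering} we show that, at
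$\varepsilon=0$,
\begin{align}
S_{21}&=-\frac{2A_ey_eB_e}{A_e^2+y_e^2B_e^2}
=1-\frac{D^2}{A_e^2+y_e^2B_e^2}\;,
\label{eq:S21}\\
S_{11}&=\frac{y_e^2B_e^2-A_e^2}{A_e^2+y_e^2B_e^2}\;,
\label{eq:S11}
\end{align}
unless $A_e=B_e=0$, which cannot happen in a gapped structure. When both are
non-zero,
\begin{align}
S_{21}=-\sgn(A_eB_e)\sech\frac{M_e}{2},\quad
M_e=2\ln\left|\frac{y_eB_e}{A_e}\right| .
\end{align}
For a simple loop $M_e=\pm M$, and this is the law measured in
Ref.~\onlinecite{wmd}.

The failures of the transmission signature were described qualitatively in
Ref.~\onlinecite{wmd}. The exact condition, valid for any degeneracy, is as
follows. \emph{$S_{21}=1$ if and only if the uncut network has a zero energy
state which is non-zero at $b$ and one which is non-zero at $w$.} Outside a
set of codimension two in the admittances, a marginal structure has just one
marginal section, and the cuts with $S_{21}=1$ are precisely those in that
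section.

Scattering amplitudes are known to determine the topological invariants of
disordered wires.\cite{fulga} In the present case they determine the complete
invariant of any network. From Eqs.(\ref{eq:S21}) and (\ref{eq:S11}),
\begin{align}
1+S_{11}-S_{21}=\frac{2y_eB_eD}{A_e^2+y_e^2B_e^2}\;.
\label{eq:test}
\end{align}
This is positive for exactly those cables which may be kept in the reduction
of Sec.~\ref{sec:phases}. One tests the cables at a black site, reconnecting
each in turn, until a positive value is found. The other cables at that site
are then removed, and the procedure is repeated at the next. No cable is
tested twice, and no impedance needs to be known. The class of the remaining
matching is the phase of the original structure.

For the ladder with four rungs, one measurement on an end rung separates the
two phases with $D>0$, whatever the disorder. Here $B_e$ is the determinant
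for the other three rungs. If $j=0$ the symmetrised $Q$ is positive
definite, so $B_e>0$. If $j=2$, the $3\times3$ submatrix has a negative
eigenvalue by interlacing. It also has two positive ones, because its first
and third rows and columns form a positive diagonal matrix, so $B_e<0$. For
the $50\Omega$ and $93\Omega$ structures described above,
Eq.(\ref{eq:test}) gives $+0.83$ and $-0.29$ respectively.

\section{DISCUSSION AND CONCLUSIONS}

We have shown that the transition in an SSH loop generates the phase diagram
of every finite chiral network. Loops of $4k+2$ cables connect matchings
within a phase, loops of $4k$ cables give the regular boundaries, and there
are no further invariants. The proof is not restricted to positive hopping
amplitudes. If each amplitude has a prescribed sign, (i) and (ii) hold with
$\sgn(m)$ read as the sign of the corresponding term in the determinant. They
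then describe the connected components of the invertible real matrices with
any given sign pattern.

Some questions remain. Reducing a structure to a matching takes polynomial
time, but we do not have an efficient test of whether two matchings of a
general graph are in the same class. The largest number of phases on $2n$
sites lies between $2^{\lfloor n/2\rfloor}$, attained by independent
squares, and $2^{n-1}$; we have not found its exact value. Our scattering
formulae also neglect resistive losses.

To conclude, we have obtained a complete classification of finite chiral
cable networks, and a transmission measurement which identifies the phase.
The classification contains phases which the signs of the section
determinants cannot distinguish. A ladder of ten standard cables should be
sufficient to observe them.

\appendix

\section{PROOF OF THE CLASSIFICATION}
\label{app:proof}

In this appendix we first reduce a structure to a matching, and then to a
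single loop. Statement (i) follows by induction on the number of cables, and
(ii) by following the boundary through the second reduction. Eliminating one
variable at a time is a standard approach to polynomials which are linear in
each variable;\cite{basu} the reduction to a loop is what makes the result
exact here.

It is convenient to allow vanishing admittances. For a network $G$, not
necessarily connected, let $X(G)$ be the set where all $y_e\geq0$ and
$D\neq0$. On any path in $X(G)$, $|D|$ is bounded away from zero. Adding a
sufficiently small $\delta$ to every admittance therefore moves the path
continuously into the region $y_e>0$ without closing the gap. It follows
that the path components of $X(G)$ correspond one to one with the phases. We
identify a matching $m$ with the point where $y_e=1$ on $m$ and $y_e=0$
elsewhere.

\emph{Reduction to a matching.} At a black site, $D=\sum_ey_eB_e$, where the
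$B_e$ do not depend on the admittances at that site. At least one term has
the sign of $D$. Turn the other admittances at the site linearly to zero.
Then $D$ varies linearly and has the same sign at both ends, so it does not
vanish. After all black sites have been treated, $n$ cables remain and
$D\neq0$, so they form a matching. Their admittances can be scaled to one.
Thus every point of $X(G)$ is joined in $X(G)$ to a matching, namely any
produced by the rule of Sec.~\ref{sec:phases}.

If $m$ and $m'$ differ by a sign-preserving flip on $2k$ cables, then on the
straight line between them
\begin{align}
D=\sgn(m)\left[(1-s)^k+s^k\right]\neq0,\quad 0\le s\le1 .
\end{align}
Each class therefore lies in one phase. To prove (i), it remains to show that
matchings joined by a path in $X(G)$ are in the same class.

\emph{Reduction to a loop.} Fix a cable $e$, and write $A,B$ for $A_e,B_e$.
Suppose that the other admittances are non-negative, with $A\neq0$ and
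$B\neq0$. We claim that they can be deformed, with neither $A$ nor $B$
vanishing, until they equal one on $m\cup m'$ and zero elsewhere. Here $m$
and $m'$ are matchings which differ on a single loop, with $e\notin m$ and
$e\in m'$.

Take a site which is not an end of $e$. Every term of $A$ and of $B$ contains
exactly one of the cables $f$ at this site, so
\begin{align}
(A,B)=\sum_f y_f\,\mathbf{v}_f\;,
\end{align}
where the vectors $\mathbf v_f$ in the plane do not depend on these $y_f$.
By Carath\'eodory's theorem for cones, the same vector is a non-negative
combination of at most two of those $\mathbf v_f$ for which $y_f>0$. Move
the admittances at the site linearly to these new coefficients. Both $A$ and
$B$ stay constant, and at most two cables at the site remain.

At an end of $e$, $B$ does not depend on the admittances at the site, while
$A$ is a linear form in those other than $y_e$. We keep one term with the
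sign of $A$ and turn off the rest. Counting $e$, two cables remain.

None of these steps restores a cable which has been removed. After every site
has been treated, the surviving cables and $e$ therefore form disjoint chains
and loops. Since $A$ and $B$ are non-zero, the piece containing $e$ has one
matching without $e$ and one with it. A chain has at most one matching, so
this piece is a loop. Each of $A$ and $B$ is now a signed monomial in the
loop admittances, multiplied by the determinant of the other pieces. We
reduce those pieces to a matching, and scale the loop admittances to one.
This proves the claim. At the end point,
\begin{align}
A=\sgn(m),\qquad B=\sgn(m')\;.
\label{eq:end}
\end{align}

\emph{Induction.} A network without cables has at most one matching, so there
is nothing to prove. Otherwise choose a cable $e$. Let $G_0$ be $G$ without
$e$, and let $G_1$ be $G$ without the two end sites of $e$. Both have fewer
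cables than $G$, and their determinants are $A$ and $\pm B$. A matching of
$G_0$ is a matching of $G$, and so is a matching of $G_1$ once $e$ is added.
In both cases sign-preserving flips remain sign-preserving.

By Eq.(\ref{eq:AB}), $X(G)$ is covered by the relatively open sets
\begin{align}
U_0=\{AD>0\},\qquad U_1=\{BD>0\}\;.
\end{align}
A point of $U_i$ restricts to a point of $X(G_i)$, which is joined in
$X(G_i)$ to some matching. By the inductive hypothesis, all such matchings
are in one class. They therefore define a class $\Phi_i$ of $G$, which is
locally constant on $U_i$.

At a point of $U_0\cap U_1$, apply the reduction to a loop. The path
restricts to paths in both $X(G_0)$ and $X(G_1)$. From its end point,
turning off the cables outside $m$ leaves $A$ unchanged, and turning off
those outside $m'$ leaves $B$ unchanged. So $\Phi_0$ is the class of $m$ and
$\Phi_1$ is the class of $m'$. But $A$ and $B$ have equal signs, so by
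Eq.(\ref{eq:end}) the single flip from $m$ to $m'$ preserves the sign. Hence
$\Phi_0=\Phi_1$ on the overlap.

The two functions thus combine into a locally constant function on $X(G)$. A
matching lies in $U_0$ if it omits $e$ and in $U_1$ if it contains $e$, and
in either case the function gives its own class. Matchings joined by a path
are therefore in the same class, which proves (i).

\emph{Boundaries.} At a regular boundary point, $B=B_e\neq0$ for some cable
$e$, and $A=-y_eB$ has the opposite sign. Nearby, the boundary is the surface
$y_e=y^*$, where $y^*=-A/B>0$. The phases on its two sides contain the points
with $y_e=y^*/2$ and $y_e=2y^*$, where $D=A/2$ and $D=-A$.

Carry out the reduction to a loop, letting $y^*$ vary with $A$ and $B$. The
point with $y_e=y^*$ stays marginal, and the other two stay in their phases.
At the end, $m$ and $m'$ have opposite signs, $y^*=1$, and on the surviving
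cables
\begin{align}
D=\sgn(m)\Big(\prod_{f\in m}y_f-\prod_{f\in m'}y_f\Big)\;.
\label{eq:loop}
\end{align}
The marginal structure is now an SSH loop with $M=0$ and isolated cables.
From $y_e=1/2$ we reach $m$ by turning off the cables outside $m$, and from
$y_e=2$ we similarly reach $m'$, with $D\ne0$ throughout.

Conversely, let $m$ and $m'$ differ by one sign-reversing flip, and choose
$e$ in $m'$ but not in $m$. Start from the end point just described, and add
a small $\delta$ to all admittances except $y_e$. Then $B\neq0$ and $y^*$ is
close to one. This gives a regular boundary point with positive admittances,
between the phases of $m$ and $m'$, and completes the proof of (ii).

\section{GRAPHENE TUBES AND TORI}
\label{app:graphene}

Here we count the classes for networks drawn without crossings on a sphere
or a torus. We use the height function argument for connecting matchings by
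flips on faces,\cite{thurston,saldanha,propp} which we first recall in the
form required.

\emph{Heights.} Orient each cable from black to white, and let $m(e)$ be one
if $e\in m$ and zero otherwise. The difference of two matchings is a
conserved flow. If it has no net winding, which is automatic on the sphere,
there is an integer function $g$ on the faces such that
\begin{align}
g(e_{\rm L})-g(e_{\rm R})=m(e)-m'(e)\;,
\end{align}
where $e_{\rm L}$ and $e_{\rm R}$ are the faces to the left and right of $e$.
Suppose also that there are weights $0<\mu(e)<1$, summing to one at each
site, such that $m-\mu$ has no net winding. Then there is a real function
$\phi$ with
\begin{align}
\phi(e_{\rm L})-\phi(e_{\rm R})=m(e)-\mu(e)\;.
\label{eq:phi}
\end{align}

Among the faces where $g$ is largest, choose one, $f$, with the largest
$\phi$. If $f$ were to the left of a cable outside $m$, or to the right of a
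cable in $m$, the face across that cable would have $g$ at least as large and
$\phi$ strictly larger. This is impossible. The orientations alternate around
$f$, so its boundary is an alternating loop of $m$. Flipping it lowers $g(f)$
by one and changes no other value of $g$.

\emph{Tubes.} Consider a single section drawn on the sphere, in which two
faces, the openings, have perimeters divisible by four, and all the other
perimeters are of the form $4k+2$. A section with more than one cable is
2-connected,\cite{lovasz} so its faces are bounded by simple loops, and each
cable occurs in some but not all matchings. We can thus take $\mu$ to be the
average of all the matchings.

We find the sign of a flip by Kasteleyn's argument.\cite{kenyon} Let an
alternating loop of $2k$ cables enclose $v$ sites, and faces with perimeters
$2k_i$. Euler's formula gives $v+k-1=\sum_i(k_i-1)$. The enclosed sites are
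matched among themselves, so $v$ is even. Hence the flip reverses the sign
exactly when the loop separates the two openings.

Draw a curve from one opening to the other, avoiding the sites. Define the
flux $F(m)$ as the number of cables of $m$ which it crosses, counted with
their orientation. A flip changes $F$ by $\pm1$ if its loop separates the
openings, and otherwise leaves it fixed. So $F$ is constant on each class,
and its values form an interval of integers.

If $F(m)=F(m')$, we can take $g=0$ on both openings. Where $g$ has a positive
maximum we flip a face of $m$ as above. Where it has a negative minimum we do
the same with $m$ and $m'$ exchanged. Each step lowers $\sum|g|$ and none
flips an opening, so $m$ and $m'$ are in the same class. The phases are
therefore labelled by $F$.

For the armchair tube, take sites $(i,j)$, with $i$ defined modulo $2W$,
$W\geq2$, and $1\leq j\leq2R$. Vertical cables join $(i,j)$ to $(i,j+1)$, and
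horizontal cables join $(i,j)$ to $(i+1,j)$ when $i+j$ is even. Rows $2r-1$
and $2r$ form a ring of $4W$ cables. The end rings bound the openings, and
the other faces are hexagons.

Each ring can be matched independently by its horizontal or its vertical
cables. Every cable between rings $r$ and $r+1$ lies on a hexagon which is
alternating when ring $r$ is matched vertically and ring $r+1$ horizontally.
So all cables occur in matchings, and the tube is one section. A curve
running between two adjacent columns crosses one horizontal cable of each
ring, all with the same orientation. Thus $F$ takes exactly the values
$0,1,\ldots,R$, which gives Eq.(\ref{eq:tube}).

\emph{Tori.} Label the cells by $\mathbf x\in\mathbb Z_L^2$. Cables of types
0, 1 and 2 join the black site of cell $\mathbf x$ to the white sites of
cells $\mathbf x$, $\mathbf x+(1,0)$ and $\mathbf x+(0,1)$. For $L=2$ this is
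the cube, covered by Eq.(\ref{eq:necklace}), so we take $L\geq3$. Let a
matching have $Lk_i$ cables of type $i$, and call
$\mathbf k=(k_0,k_1,k_2)$ its flux. Then $k_0+k_1+k_2=L$, and the winding of
the difference of two matchings is the difference of their $(k_1,k_2)$.

We use two standard facts about the torus. A simple loop has either zero
winding or a primitive one, meaning that its two winding numbers are coprime.
Disjoint simple loops with non-zero windings have the same winding up to
sign.

Compare $m$ with the matching $m_0$ made of all the type 0 cables. Each loop
on which they differ advances only by steps $(1,0)$ and $(0,1)$. All these
loops thus have the same primitive winding $(p,q)$, and each is a permutation
cycle of length $L(p+q)$. So the $k_i$ are integers, the number of loops is
$\gcd(k_1,k_2)$, and
\begin{align}
\sgn(m)=(-1)^{L(k_1+k_2)-\gcd(k_1,k_2)}\;.
\end{align}
Call $\mathbf k$ \emph{exceptional} if its three components have the same
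parity. The exceptional fluxes have one sign and all the others have the
opposite sign, a known rule for this lattice.\cite{kenyon}

Every triple of non-negative integers with sum $L$ is a flux. To see this,
put $\mu(e)=k_i/L$ on cables of type $i$, and define $\phi$ on the covering
plane by Eq.(\ref{eq:phi}) with $m=m_0$. Its periods are integers, so
$m_0(e)-\lfloor\phi(e_{\rm L})\rfloor+\lfloor\phi(e_{\rm R})\rfloor$ is well
defined on the torus. It is an integer differing from $\mu(e)$ by less than
one, and it sums to one at each site. It is therefore a matching, and has
flux $\mathbf k$ because $\phi$ and $\lfloor\phi\rfloor$ have the same
periods.

If all $k_i>0$, the same $\mu$ can be used in the height argument. For two
matchings with this flux, choose $\min g=0$ and flip hexagons until $g$
vanishes. All matchings with such a flux are thus in one class.

Two exceptional fluxes differ by an even vector, which is not primitive. A
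sign-preserving flip therefore conserves an exceptional flux, and each
exceptional flux with all $k_i>0$ gives exactly one phase. For odd $L$ these
are the $(L^2-1)/8$ triples of odd numbers, and there are no other
exceptional fluxes. For even $L$ they are the $(L-2)(L-4)/8$ triples of
positive even numbers.

For even $L$ there are also exceptional fluxes with some $k_i=0$. The cables
of the other two types form $L$ disjoint loops, each of which is matched
entirely by one type or the other. A flip conserving $k_i=0$ must be on one
of these loops, and so changes the flux. Each such exceptional matching is
therefore a class by itself. There are $2^{L-1}$ for each $i$. The three
matchings of a single type are counted twice, leaving $3\cdot2^{L-1}-3$.

Finally, the non-exceptional matchings form one class. Suppose that $m$ has
flux $\mathbf k$, and that $\mathbf k'$ differs from it by a primitive
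winding. Compare $m$ with any matching of flux $\mathbf k'$. The non-zero
windings of the loops are equal up to sign, and their sum is primitive, so
one of them equals that sum. Flipping this loop takes $m$ to flux
$\mathbf k'$, and preserves the sign if neither flux is exceptional.

Now the difference is primitive whenever $k_2$ changes by one, and every
value $k_2=0,\ldots,L-1$ admits a non-exceptional flux. Hence any
non-exceptional matching can be taken to any non-exceptional flux within its
class. For odd $L$ we take it to $(L,0,0)$, which has only one matching. For
even $L$ we take it to $(L-2,1,1)$, whose matchings are all in one class.
Adding this phase to the exceptional ones gives Eq.(\ref{eq:torus}).

\section{SCATTERING FROM A CUT NETWORK}
\label{app:scattering}

Unplugging $e$ splits $w$ into a site $\alpha$, which keeps the other cables,
and a site $\beta$ at the free end. Let $\tilde Q$ be the resulting
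$n\times(n+1)$ admittance matrix. Its columns $\alpha$ and $\beta$ add up to
column $w$ of $Q$, and column $\beta$ has the single entry $y_e$, in row $b$.

At $\omega\tau=\pi/2$, the current entering a cable of admittance $y$ is
$-iy$ times the voltage at its far end.\cite{wmd} Take a source of unit
voltage and ports of impedance $Z_0$. Current conservation at the black and
white sites gives
\begin{align}
\tilde Q\,V_{\rm W}&=0\;,\\
\tilde Q^{T}V_{\rm B}&=\frac{i}{Z_0}
\left[(1-V_\alpha)\,\mathbf e_\alpha-V_\beta\,\mathbf e_\beta\right],
\end{align}
where $V_{\rm W}$ and $V_{\rm B}$ are the voltages on the two sublattices,
and $\mathbf e_\alpha$ and $\mathbf e_\beta$ are unit vectors. The amplitudes
are $S_{11}=2V_\alpha-1$ and $S_{21}=2V_\beta$.

Let $\Lambda$ be the space of pairs $(u_\alpha,u_\beta)$ for which
$\tilde Qu=0$. The first equation requires $(V_\alpha,V_\beta)$ to lie in
$\Lambda$. As $\tilde Q$ is real, the second is solvable exactly when
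$(1-V_\alpha,-V_\beta)$ is orthogonal to $\Lambda$. Hence
\begin{align}
\begin{pmatrix}1+S_{11}\\ S_{21}\end{pmatrix}
=2\,\Pi\begin{pmatrix}1\\0\end{pmatrix},
\label{eq:proj}
\end{align}
where $\Pi$ is the orthogonal projector on to $\Lambda$.

Replacing column $w$ of $Q$ by column $\alpha$ or $\beta$ of $\tilde Q$ gives
the determinant $A_e$ or $y_eB_e$, respectively. Every null vector of
$\tilde Q$ thus obeys $A_eu_\alpha+y_eB_eu_\beta=0$. If $A_e$ and $B_e$ are
not both zero, the other $n-1$ columns are independent, so a non-zero null
vector cannot vanish at both ports. Such a vector exists because $\tilde Q$
has more columns than rows. So $\Lambda$ is spanned by $(y_eB_e,-A_e)$, and
Eq.(\ref{eq:proj}) gives Eqs.(\ref{eq:S21}) and (\ref{eq:S11}).

In general, Eq.(\ref{eq:proj}) shows that $S_{21}=1$ exactly when $\Lambda$
contains $(1,1)$ and is orthogonal to $(1,-1)$. The first condition says that
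$Qu=0$ has a solution with $u_w\neq0$. The second says that
$\tilde Q^Tv=\mathbf e_\alpha-\mathbf e_\beta$ has a solution. This is
equivalent to $Q^Tv=0$ with $y_ev_b=-1$. Together they are the condition for
perfect transmission stated in the text.

Lastly, let $q$ be the determinant of a section which can be marginal, and
write $q=q_0+y_eq_1$ for one of its cables. Since $q$ is irreducible and is
not a monomial, $q_0$ and $q_1$ are non-zero and have no common factor. Their
common zeros therefore have codimension at least two, as do the common zeros
of two section determinants. At a marginal point outside these finitely many
sets, exactly one section is marginal, and $B_e\neq0$ precisely for the cables
in it. Then $Q$ has rank $n-1$, and its cofactors $B_e$ are proportional to
$v_bu_w$, where $u$ and $v$ are its right and left null vectors. So
$S_{21}=1$ for the cables of the marginal section, and for no others.

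\end{document}
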